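\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem~\ref{thm:main}}
\newtheorem*{thmB}{Theorem~\ref{thm:asdim}}
\newtheorem*{thmC}{Theorem~\ref{thm:example}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\X}{\widetilde X}
\newcommand{\Y}{\widetilde Y}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{Higher contact graphs of CAT(0) cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hagen proved that the contact graph of a CAT(0) cube complex $\X$ is quasi-isometric to a tree. We extend this theorem from hyperplanes to intersections of hyperplanes of every codimension. Let $\Gamma_k$ be obtained from $\X$ by coning off everything parallel into an intersection of $k$ pairwise-crossing hyperplanes. We prove that $\Gamma_k$ is quasi-isometric to a uniformly contractible complex of dimension at most $k$, and that it has asymptotic dimension at most $k$. The constants depend only on $k$, and $\X$ may be infinite-dimensional. The case $k=1$ gives Hagen's theorem, and the case $k=\dim\X$ gives Wright's bound on asymptotic dimension. For each $k\geq2$, a right-angled Coxeter group shows that the $k$-dimensional model cannot always be a CAT(0) cube complex.
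\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Two hyperplanes of a CAT(0) cube complex $\X$ \emph{contact} if their carriers meet, and the \emph{contact graph} $\Gamma$ records this relation. Hagen showed that $\Gamma$ is always quasi-isometric to a tree \cite[Theorem~4.1]{Hag}. Coarsely, $\Gamma$ is what remains of $\X$ once each hyperplane has been coned off. More of $\X$ survives if one cones off only the intersections of $k$ pairwise-crossing hyperplanes, together with everything parallel into them. We call the result the \emph{$k$-th contact graph} $\Gamma_k$ (Definition~\ref{defn:higher}). The graph $\Gamma_1$ is quasi-isometric to $\Gamma$, while $\Gamma_k$ is quasi-isometric to $\X$ when $k\geq\dim\X$. A group acting on $\X$ acts on every $\Gamma_k$.

A tree is a contractible 1-dimensional complex, so Hagen's theorem is the first case of the following, which is proved in Section~\ref{sec:main}.

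\begin{thmA}
For each $k\geq1$ there exists $\lambda$ such that, for every CAT(0) cube complex $\X$, the graph $\Gamma_k$ is $(\lambda,\lambda)$-quasi-isometric to a $\lambda$-uniformly contractible complex of dimension at most $k$.
\end{thmA}

Uniform contractibility means that each ball of radius $r$ contracts inside the concentric ball of radius $\lambda r+\lambda$. We assume nothing about the dimension or the degree of $\X$. The theorem holds, with the same constant, if any further family of convex subcomplexes is coned off in the same manner.

Hagen's theorem has been refined in several ways. Chepoi and Hagen gave an explicit bound for the approximation by a tree \cite{CH}, Valiunas extended the theorem to quasi-median graphs \cite{Val}, and Genevois computed a hyperbolicity constant in that setting \cite{GenT}. Behrstock, Hagen and Sisto proved a version for factored contact graphs \cite{BHS1}. In each of these results the graph in question is a quasi-tree. Other cone-offs appear in Genevois' hyperbolicity criteria \cite{GenC} and, in the presence of a hierarchical structure, as the factored spaces of \cite{BHS2}.

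Section~\ref{sec:asdim} concerns asymptotic dimension. Wright proved that $\asdim\X\leq\dim\X$ \cite{Wri}, and Hagen's theorem gives $\asdim\Gamma\leq1$. These are the two extreme cases of:

\begin{thmB}
For every CAT(0) cube complex $\X$ and every $k\geq1$, we have $\asdim\Gamma_k\leq k$, with a linear control function depending only on $k$.
\end{thmB}

Equality holds for $\X=\mathbb R^k$. As a consequence, a cocompactly cubulated group has asymptotic dimension at most $k$ whenever any $k$ pairwise-crossing hyperplanes have compact intersection, however large the cubes may be (Corollary~\ref{cor:groups}).

A tree is also a 1-dimensional CAT(0) cube complex, so one would like the model in Theorem~\ref{thm:main} to be a $k$-dimensional CAT(0) cube complex. There is always a cubical model: by Theorem~\ref{thm:cubical}, $\Gamma_k$ is quasi-isometric to a restriction quotient of $\X$ with its $\ell^\infty$ metric. However, Section~\ref{sec:example} shows that $k=1$ is the only case in which the two conclusions can always be combined.

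\begin{thmC}
For each $k\geq2$, there is a right-angled Coxeter group with $(k+1)$-dimensional Davis complex $\X$ such that $\Gamma_k$ is quasi-isometric to $\X$ and does not quasi-isometrically embed in any CAT(0) cube complex of dimension at most $k$.
\end{thmC}

The proof uses a rigidity theorem of Bader, Bensaid and Petyt \cite{BBP}, which is not needed elsewhere. We do not know whether $\Gamma_k$ must be quasi-isometric to some finite-dimensional CAT(0) cube complex when $\dim\X=\infty$.

Sections~\ref{sec:prelim} and~\ref{sec:nets} prepare for the proofs. Section~\ref{sec:prelim} estimates distances in $\Gamma_k$ by counting chains of hyperplanes, as Genevois did for the contact graph \cite{GenH}. Section~\ref{sec:nets} selects a set of hyperplanes that is evenly spaced from the viewpoint of $\Gamma_k$. The selection uses a variant of Wright's rank vectors \cite{Wri} that is available in infinite dimension.

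\section{Preliminaries}\label{sec:prelim}

\subsection{CAT(0) cube complexes}
We recall some standard facts; see \cite{Sag,CS,Wri}. Let $\X$ be a CAT(0) cube complex, other than a point, with set of hyperplanes $\W$. The carrier $N(H)$ of each $H\in\W$ is convex. A hyperplane \emph{crosses} a subcomplex if it separates two of its 0-cubes. A \emph{$j$-clique} is a set of $j$ pairwise-crossing hyperplanes. Each $j$-clique $\sigma$ is the set of hyperplanes crossing some $j$-cube, and we put $N(\sigma)=\bigcap_{H\in\sigma}N(H)$.

Fix a base 0-cube $o$. Let $H^+$ be the halfspace of $H$ not containing $o$, and write $H<K$ if $K^+\subsetneq H^+$. We identify each 0-cube $x$ with the set $\{H:x\in H^+\}$, so that $x\triangle y$ is the set of hyperplanes separating $x$ from $y$. The 0-cubes are then exactly the finite, downward closed subsets of $\W$ in which \emph{any two incomparable hyperplanes cross}. We use this last fact constantly. In particular, it applies to $\dn K=\{H:H\leq K\}$, which is a 0-cube.

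For $\Q\subseteq\W$, the \emph{restriction quotient} of $\X$ associated to $\Q$ is the CAT(0) cube complex whose 0-cubes are the sets $x\cap\Q$. Its set of hyperplanes is $\Q$, with the same order and crossing relation as in $\X$.

\subsection{Higher contact graphs}
Fix $k\geq1$.

\begin{defn}[Higher contact graph]\label{defn:higher}
Let $\F$ be a family of convex subcomplexes of $\X$. The graph $\Gamma(\F)$ is obtained from $\X^{(1)}$ by joining distinct 0-cubes $x,y$ whenever some $F\in\F$ is crossed by every hyperplane separating $x$ from $y$. The family $\F$ is \emph{$k$-full} if, for each $k$-clique $\sigma$, some member of $\F$ contains $N(\sigma)$. The \emph{$k$-th contact graph} $\Gamma_k$ is $\Gamma(\F)$, where $\F=\{N(\sigma):\sigma\text{ is a $k$-clique}\}$.
\end{defn}

\begin{exmp}
If $\dim\X\leq k$, then each $N(\sigma)$ is a $k$-cube, so $\Gamma_k$ is bi-Lipschitz to $\X^{(1)}$. For the universal cover of the Salvetti complex of a right-angled Artin group, $\Gamma_k$ is quasi-isometric to the Cayley graph coned off along the subgroups generated by the links of the $k$-cliques of the defining graph.
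\end{exmp}

\begin{lem}\label{lem:first}
The graph $\Gamma_1$ is quasi-isometric to the contact graph $\Gamma$.
\end{lem}

\begin{proof}
Distinct 0-cubes in a common carrier are adjacent in $\Gamma_1$. Conversely, suppose that each member of $x\triangle y$ crosses $N(H)$. If $x\notin N(H)$, choose $H'$ separating $x$ from $N(H)$ with $x\in N(H')$. Then $H'\notin x\triangle y$, so each member of $x\triangle y$ separates two 0-cubes on each side of $H'$, and therefore crosses $H'$. Replacing $H$ by $H'$, we may assume that $x\in N(H)$. Now no hyperplane can separate $y$ from $N(H)$, so $y\in N(H)$.

Thus two 0-cubes are adjacent in $\Gamma_1$ exactly when they lie in a common carrier. Sending each hyperplane to a 0-cube of its carrier therefore changes distances by at most 1, and has 1-dense image.
\end{proof}

\subsection{Spacings}

\begin{defn}[Spacing]\label{defn:spacing}
A \emph{$k$-spacing} is a relation $\ll$ on $\W$, contained in $<$, such that:
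\begin{enumerate}
\item[(S1)] If $H'\leq H\ll K\leq K'$, then $H'\ll K'$.
\item[(S2)] If $H\ll K$, then there is no $k$-clique all of whose members cross both $H$ and $K$.
\end{enumerate}
For finite $P\subset\W$, let $h(P)$ be the largest number of terms in a $\ll$-chain in $P$. For 0-cubes $x,y$, let
\[\rho(x,y)=\max\{h(x-y),\,h(y-x)\}.\]
\end{defn}

A spacing is transitive, so $h(P\cup P')\leq h(P)+h(P')$. Hence $\rho$ is a metric.

Let $\F$ be $k$-full. Declare that $H\ll K$ if $H<K$ and no member of $\F$ is crossed by both $H$ and $K$. This is a $k$-spacing, which we call \emph{the spacing of $\F$}. Indeed, a subcomplex crossed by $H'$ and $K'$ is crossed by every hyperplane between them, and a hyperplane crossing each member of a $k$-clique $\sigma$ crosses $N(\sigma)$.

\begin{lem}\label{lem:metric}
Let $\F$ be $k$-full and let $d$ be the metric on $\Gamma(\F)$. Then the spacing of $\F$ satisfies $\rho\leq d\leq2^{k+2}\rho$.
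\end{lem}

\begin{proof}
Adjacent vertices of $\Gamma(\F)$ are at $\rho$-distance 1, so $\rho\leq d$. For the other inequality, we prove the following by downward induction on $j\in\{0,\ldots,k\}$.

\emph{Suppose that $x\subseteq y$, that $P=y-x$ satisfies $h(P)\leq1$, and that there is a $j$-clique $\sigma$ whose members cross every member of $P$. Then $d(x,y)\leq2^{k-j+1}-1$.}

If $j=k$, then each member of $P$ crosses $N(\sigma)$, so $d(x,y)\leq1$. Let $j<k$ and $P\neq\emptyset$. Choose $H$ minimal in $P$ and $K$ maximal in $P$ with $H\leq K$, and partition $P$ into
\[P_1=\{L:L\not\geq H\},\qquad P_2=\{L:H\leq L\leq K\},\qquad P_3=\{L:H\leq L\not\leq K\}.\]
The sets $x\cup P_1$ and $x\cup P_1\cup P_2$ are downward closed in $y$, so they are 0-cubes. Each member of $P_1$ is incomparable with $H$ and thus crosses it. The induction hypothesis therefore applies to $P_1$ with the clique $\sigma\cup\{H\}$. Likewise, it applies to $P_3$ with $\sigma\cup\{K\}$. Finally, since $h(P)\leq1$, either $H=K$ or some member of $\F$ is crossed by $H$ and $K$, and hence by all of $P_2$. Thus $d(x,y)\leq2(2^{k-j}-1)+1$, as required.

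Now let $x\subseteq y$ be arbitrary and put $P=y-x$. The function $K\mapsto h(P\cap\dn K)$ is monotone on $P$ and increases strictly along $\ll$. Adding its level sets to $x$ in order, and using the case $j=0$ at each step, gives $d(x,y)\leq2^{k+1}h(P)$. For general $x,y$, pass through $x\cap y$.
\end{proof}

\section{Nets of hyperplanes}\label{sec:nets}

From now on, let $\nu=2^k(k+1)$. The aim of this section is:

\begin{prop}[Nets]\label{prop:net}
For every $k$-spacing $\ll$, there exists $\Q\subseteq\W$ such that:
\begin{enumerate}
\item[(N1)] If $H_0\ll H_1\ll\dots\ll H_{2^k}$, then $H_0<M\leq H_{2^k}$ for some $M\in\Q$.
\item[(N2)] If $M_0<M_1<\dots<M_\nu$ all belong to $\Q$, then $M_0\ll M_\nu$.
\end{enumerate}
\end{prop}

We call $\Q$ a \emph{net} for $\ll$. It will be chosen greedily within each class of a colouring of $\W$.

\subsection{Corners, ranks and colours}
The next two definitions are modelled on \cite[Section~2]{Wri}. Wright's corners are bounded by cliques. We replace one member of the clique by a $\ll$-pair, so that the size of a corner is controlled by $k$ rather than by $\dim\X$.

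\begin{defn}[Corner]
For $j\geq1$, a \emph{$j$-corner} is a set $\gamma=\{A,B\}\cup\tau$, where $A\ll B$ and $\tau$ is a $(j-1)$-clique whose members cross both $A$ and $B$. We write $\gamma\leq K$ if $L\leq K$ for all $L\in\gamma$.
\end{defn}

\begin{defn}[Rank, class, colour]
We partition $\W$ into \emph{$j$-classes} for $j=k+1,k,\ldots,1$. The only $(k+1)$-class is $\W$. Given a $(j+1)$-class $S$, let $S_0=S$ and
\[S_{n+1}=\{K\in S:\gamma\leq K\text{ for some $j$-corner }\gamma\subseteq S_n\}.\]
These sets decrease, and each is upward closed in $S$. By induction, $K\in S_n$ implies $|\dn K|>n$. Hence each $K\in S$ has a finite \emph{rank} $r_j(K)=\max\{n:K\in S_n\}$. The $j$-classes contained in $S$ are the level sets of $r_j$. The \emph{colour} of $K$ is $(r_k(K),\ldots,r_1(K))$, reduced modulo 2.
\end{defn}

There are at most $2^k$ colours. For $1\leq j\leq k+1$, we have:
\begin{equation}\label{eq:corner}
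\text{no $j$-class contains both a $j$-corner $\gamma$ and a hyperplane $M$ with $\gamma\leq M$.}
\end{equation}
For $j\leq k$ this follows from the definition of $r_j$, and by (S2) there are no $(k+1)$-corners at all.

\begin{lem}\label{lem:cross}
Let $1\leq j\leq k$ and let $H,K,M$ lie in one $(j+1)$-class, with $H,K\leq M$. If $H$ and $K$ cross and have the same colour, then they lie in the same $j$-class.
\end{lem}

\begin{proof}
Let $S$ be the $(j+1)$-class. If the conclusion fails, we may assume that $n=r_j(K)\geq r_j(H)+2$. Choose a $j$-corner $\gamma\subseteq S_{n-1}$ with $\gamma\leq K$, and let $L\in\gamma$. Then $L\not\leq H$, because $H\notin S_{n-1}$, and $H\not\leq L$, because $H\not\leq K$. Since $H,L\in\dn M$, they cross. Thus $\gamma\cup\{H\}$ is a $(j+1)$-corner in $S$ lying below $M$, contradicting \eqref{eq:corner}.
\end{proof}

\begin{lem}[No monochromatic staircases]\label{lem:stair}
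There do not exist hyperplanes $M_1<\dots<M_{k+2}$ and $P_2,\ldots,P_{k+2}$, all of the same colour, such that $P_i\ll M_i$ for all $i$ and $P_i$ crosses $M_l$ whenever $l<i$.
\end{lem}

\begin{proof}
Suppose that they exist, and let $E_i=\{M_1,\ldots,M_i,P_2,\ldots,P_i\}$. We show by downward induction on $j$ that $E_{j+1}$ lies in a single $j$-class. This is trivial for $j=k+1$.

Suppose that $E_{j+2}$ lies in a single $(j+1)$-class. The members of $E_{j+2}-\{M_{j+2}\}$ all lie below $M_{j+2}$. This set is connected under the crossing relation, since each of its $P_i$ crosses $M_1$ and each of its $M_l$ crosses $P_{j+2}$. By Lemma~\ref{lem:cross}, it lies in a single $j$-class, and it contains $E_{j+1}$.

Hence the 1-corner $\{P_2,M_2\}$ lies in a single 1-class. This contradicts \eqref{eq:corner} with $M=M_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:net}]
We decide whether $K\in\Q$ by recursion on $|\dn K|$. Put $K$ in $\Q$ if and only if there exists $P\ll K$, of the same colour as $K$, such that no $M\in\Q$ of that colour satisfies $P<M<K$. Call such a $P$ a \emph{witness} for $K$.

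In (N1), two hyperplanes $H_a\ll H_b$ have the same colour. Either some member of $\Q$ lies strictly between them, or $H_b\in\Q$.

If (N2) fails, then by (S1) and the pigeonhole principle there are $M_1<\dots<M_{k+2}$ in $\Q$, all of one colour, no two of which are related by $\ll$. Let $P_i$ be a witness for $M_i$, and let $l<i$. We cannot have $P_i<M_l$, by the definition of a witness. Nor can we have $M_l\leq P_i$, since this gives $M_l\ll M_i$. As $P_i,M_l\in\dn M_i$, they cross. This contradicts Lemma~\ref{lem:stair}.
\end{proof}

\subsection{A cubical model}\label{subsec:cubical}
Let $\Y$ be a restriction quotient of $\X$. The \emph{$\ell^\infty$ metric} $d_\infty$ on $\Y^{(0)}$ is the path metric in which distinct 0-cubes of a common cube are at distance 1. Let $\hgt(P)$ be the largest number of terms in a $<$-chain in $P$, and for $u,v\in\Y^{(0)}$ let
\[\rho_Y(u,v)=\max\{\hgt(u-v),\,\hgt(v-u)\}.\]
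Removing all maximal members of $u-v$ from $u$ is a move across one cube, and $\hgt(u-v)$ such moves lead to $u\cap v$. Thus $u$ and $v$ are joined by a sequence of at most $2\rho_Y(u,v)$ cubes in their convex hull, and $\rho_Y\leq d_\infty\leq2\rho_Y$.

\begin{thm}\label{thm:cubical}
Let $\F$ be $k$-full, let $\Q$ be a net for its spacing, and let $\Y$ be the associated restriction quotient. Then $x\mapsto x\cap\Q$ is a quasi-isometry $\Gamma(\F)\to(\Y^{(0)},d_\infty)$ whose constants depend only on $k$. In particular, if $\dim\X<\infty$, then $\Gamma(\F)$ is quasi-isometric to a CAT(0) cube complex of dimension at most $\dim\X$.
\end{thm}

\begin{proof}
The map is surjective. Let $P=x-y$, and note that a hyperplane lying between two members of $P$ belongs to $P$. By (N1), a $\ll$-chain in $P$ with $2^km+1$ terms yields a chain in $P\cap\Q$ with $m$ terms. By (N2), taking every $\nu$-th term of a chain in $P\cap\Q$ yields a $\ll$-chain. Hence
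\[\nu^{-1}\hgt(P\cap\Q)\leq h(P)\leq2^k\big(\hgt(P\cap\Q)+1\big),\]
and Lemma~\ref{lem:metric} gives the first assertion. For the second, $\dim\Y\leq\dim\X$, and in finite dimension $d_\infty$ is bi-Lipschitz to the usual metric.
\end{proof}

\section{The $k$-th contact graph is coarsely $k$-dimensional}\label{sec:main}

We give the vertex set of a connected CW complex $\T$ the path metric $d_\T$ of the 1-skeleton. Let $\T(z,r)$ be the largest subcomplex whose vertices all lie within distance $r$ of the vertex $z$. We call $\T$ \emph{$\lambda$-uniformly contractible} if $\T(z,r)$ is null-homotopic in $\T(z,\lambda r+\lambda)$ for all $z$ and all integers $r\geq0$. Such a complex is contractible.

\begin{thm}\label{thm:main}
For each $k\geq1$ there exists $\lambda$ with the following property. For every CAT(0) cube complex $\X$ and every $k$-full family $\F$, the graph $\Gamma(\F)$ is $(\lambda,\lambda)$-quasi-isometric to a $\lambda$-uniformly contractible CW complex of dimension at most $k$. In particular, this holds for $\Gamma_k$.
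\end{thm}

The complex is a higher-dimensional analogue of the graded root tree of \cite{Hag}. We build it from the cube complex $\Y$ of Theorem~\ref{thm:cubical}.

The \emph{grade} of $H\in\Q$ is $\hgt(\Q\cap\dn H)$. For a 0-cube $u$ of $\Y$, the terms of a longest chain in $u$ have grades $1,2,\ldots,\hgt(u)$. The function $\hgt$ is 1-Lipschitz for $\rho_Y$. For $n\geq0$, let $p_n:\Y\to\Y$ be the cubical map that deletes from each 0-cube all hyperplanes of grade greater than $n$. Then $p_mp_n=p_m$ for $m\leq n$.

\begin{defn}[Graded root complex]
Let $Z_0=\{o\}$. For $n\geq1$, let $Z_n\subseteq\Y$ be the union of the cubes $p_n(c)$, where $c$ varies over the cubes of $\Y$ all of whose 0-cubes $u$ satisfy $\hgt(u)\geq n+\nu$. Then $p_{n-1}(Z_n)\subseteq Z_{n-1}$. The \emph{graded root complex} $\T$ is the union of the mapping cylinders of
\[Z_0\xleftarrow{\;p_0\;}Z_1\xleftarrow{\;p_1\;}Z_2\xleftarrow{\;p_2\;}\cdots.\]
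Its cells are the cubes $c$ of the $Z_n$ and, for $n\geq1$, the products $c\times(n-1,n)$.
\end{defn}

Each vertex $z$ of $Z_n$ has $\hgt(z)=n$, so we regard $\T^{(0)}$ as a subset of $\Y^{(0)}$.

\begin{lem}\label{lem:dim}
For all $n$, we have $\dim Z_n\leq k-1$. Hence $\dim\T\leq k$.
\end{lem}

\begin{proof}
Let $n\geq1$, let $c$ be as in the definition, and let $u$ be the 0-cube of $c$ closest to $o$. Then $u$ contains a chain $M_0<\dots<M_\nu$ in which $M_i$ has grade $n+i$. By (N2), $M_0\ll M_\nu$.

Let $H$ cross $c$ and have grade at most $n$. Then $H\notin u$, so $H\not\leq M_i$, and comparing grades shows that $H\not>M_i$. Since $u\cup\{H\}$ is a 0-cube, $H$ crosses $M_0$ and $M_\nu$. These hyperplanes $H$ pairwise cross, so by (S2) there are at most $k-1$ of them. Their number is $\dim p_n(c)$.
\end{proof}

\begin{lem}\label{lem:ball}
Let $z$ be a vertex of $\T$, let $r\geq0$ be an integer, and let $m=\max\{0,\hgt(z)-r-\nu\}$. Let $B\subseteq\Y$ be the subcomplex spanned by the 0-cubes $u$ with $\rho_Y(u,z)\leq r$. Then $p_m(B)$ is a contractible subcomplex of $Z_m$, and each of its vertices lies within $d_\T$-distance $2r(k-1)$ of $p_m(z)$.
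\end{lem}

\begin{proof}
We have $\hgt(z-u)\leq r$ exactly when $u$ contains the least term of every $(r+1)$-term chain in $z$. We have $\hgt(u-z)\leq r$ exactly when $u$ omits the greatest term of every $(r+1)$-term chain in $\Q-z$. Hence $B^{(0)}$ is an intersection of halfspaces, and $B$ is convex. Its image $p_m(B)$ is a restriction quotient of the CAT(0) cube complex $B$, and is therefore contractible.

If $m=0$, then $p_m(B)=Z_0$. Otherwise each 0-cube $u$ of $B$ has $\hgt(u)\geq m+\nu$, so again $p_m(B)\subseteq Z_m$. Finally, $u$ is joined to $z$ by a sequence of at most $2r$ cubes of $B$. By Lemma~\ref{lem:dim}, their images have dimension at most $k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:cubical} and Lemma~\ref{lem:dim}, it suffices to compare $\T$ with $(\Y^{(0)},\rho_Y)$ and to contract the balls of $\T$.

\textbf{Quasi-isometry:} Each 0-cube $u$ of $\Y$ is within $\rho_Y$-distance $\nu$ of the vertex $p_n(u)$ of $\T$, where $n=\max\{0,\hgt(u)-\nu\}$. Adjacent vertices of $\T$ are at $\rho_Y$-distance 1, so $\rho_Y\leq d_\T$. Conversely, let $z,z'$ be vertices of $\T$ with $\rho_Y(z,z')=r$, and let $m$ be as in Lemma~\ref{lem:ball}. Descend through the mapping cylinders from $z$ and from $z'$ to $Z_m$, and join the endpoints there. This gives
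\[d_\T(z,z')\leq(r+\nu)+(2r+\nu)+2r(k-1)=(2k+1)r+2\nu.\]

\textbf{Uniform contractibility:} Given $z$ and $r$, let $m$ and $B$ be as in Lemma~\ref{lem:ball}. Each vertex $w$ of $\T(z,r)$ lies in $B$ and satisfies $m\leq\hgt(w)\leq m+2r+\nu$. Sliding down the mapping cylinders therefore homotopes $\T(z,r)$ into $p_m(B)\subseteq Z_m$, through cells whose vertices lie within distance $3r+\nu$ of $z$. The complex $p_m(B)$ is contractible, and its vertices lie within distance $r+\nu+2r(k-1)$ of $z$. Hence $\T(z,r)$ is null-homotopic in $\T(z,(2k+1)r+\nu)$.
\end{proof}

When $k=1$, the complex $\T$ is a tree, and Lemma~\ref{lem:first} recovers Hagen's theorem.

\section{Asymptotic dimension}\label{sec:asdim}

A family of subsets of a metric space is \emph{$s$-separated} if distinct members are at distance at least $s$. The space has \emph{asymptotic dimension} at most $k$ if, for each $s$, it is covered by $k+1$ families of uniformly bounded sets, each family being $s$-separated.

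\begin{thm}\label{thm:asdim}
For each $k\geq1$ there exists $C$ with the following property. Let $\X$ be a CAT(0) cube complex, let $\F$ be $k$-full, and let $s\geq1$. Then the vertex set of $\Gamma(\F)$ is covered by $k+1$ families of sets of diameter at most $Cs$, each family being $s$-separated. In particular, $\asdim\Gamma_k\leq k$.
\end{thm}

As in \cite{Wri}, we interpolate the map to a restriction quotient to obtain a map with small Lipschitz constant. The quotient may be infinite-dimensional, so we then discard the hyperplanes of highest grade, as in Lemma~\ref{lem:dim}.

\begin{proof}
Let $\ll$ be the spacing of $\F$. By Lemma~\ref{lem:metric}, we may use the metric $\rho$. Fix an integer $R\geq1$, and write $H\ll_RK$ if there is a chain $H=H_0\ll\dots\ll H_R=K$. This is again a $k$-spacing; let $\Q$ be a net for it. The symbols $h$ and $\rho$ continue to refer to $\ll$.

\textbf{Coordinates:} For a 0-cube $x$ and a hyperplane $H$, let
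\[g(H)=h(\dn H),\qquad\delta_x(H)=h(\{K\in x:K\geq H\}).\]
Both $h(x)$ and $\delta_x(H)$ are 1-Lipschitz functions of $x$, by subadditivity of $h$. For $H\in\Q$, let
\[F_x(H)=\min\left\{\frac\nu R\,\delta_x(H_m)-m\right\},\]
where the minimum is over all $m\geq0$ and all chains $H_m<\dots<H_0=H$ in $\Q$. Let $f_x(H)$ be the point of $[0,1]$ closest to $F_x(H)$. We have:
\begin{enumerate}
\item[(a)] $|f_x(H)-f_y(H)|\leq\frac\nu R\rho(x,y)$.
\item[(b)] If $H\notin x$, then $f_x(H)=0$. If $\delta_x(H)\geq R$, then $f_x(H)=1$.
\item[(c)] If $H'<H$ belong to $\Q$ and $f_x(H)>0$, then $f_x(H')=1$.
\end{enumerate}
Statement (a) is immediate, and the first part of (b) follows by taking $m=0$. If $\delta_x(H)\geq R$, then (N2) gives $\delta_x(H_m)\geq R+R\lfloor m/\nu\rfloor$, so every term in the minimum is at least 1. For (c), appending $H$ to chains ending at $H'$ shows that $F_x(H)\leq F_x(H')-1$.

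Call $H\in\Q$ \emph{low} for $x$ if $g(H)<h(x)-R$. We claim that at most $k-1$ low hyperplanes satisfy $0<f_x(H)<1$. By (b) and (c), such hyperplanes belong to $x$ and pairwise cross. Let $K_1\ll\dots\ll K_n$ lie in $x$, with $n=h(x)$, and let $H$ be one of the hyperplanes in question. Then $n>R$, and $H\not\geq K_{n-R}$ because $H$ is low. Also $H\not\leq K_{n-R+1}$, because $\delta_x(H)<R$. Hence $H$ crosses both $K_{n-R}$ and $K_{n-R+1}$, and the claim follows from (S2).

\textbf{The cover:} For $0\leq i\leq k$, let $I_i$ be the open interval $\left(\frac i{k+1},\frac{i+1}{k+1}\right)$, with midpoint $\alpha_i$. Let $U_i$ be the set of $x$ for which neither $h(x)/R$ nor any $f_x(H)$ with $H$ low for $x$ lies in $I_i+\mathbb Z$. By the claim, at most $k$ of these numbers are non-integers, and each rules out at most one value of $i$. Hence the $U_i$ cover $\X^{(0)}$.

Label each $x\in U_i$ by the pair $(n(x),L(x))$, where
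\[n(x)=\lfloor h(x)/R-\alpha_i\rfloor,\qquad L(x)=\{H\in\Q:g(H)<(n(x)-1)R,\ f_x(H)>\alpha_i\}.\]
The $i$-th family consists of the fibres of this labelling.

\textbf{Separation:} Let $x,y\in U_i$ have different labels. If $n(x)\neq n(y)$, then $h(x)/R$ and $h(y)/R$ lie on opposite sides of a translate of $I_i$. Otherwise, choose $H\in L(x)\triangle L(y)$. Then $H$ is low for both $x$ and $y$, so $f_x(H)$ and $f_y(H)$ lie on opposite sides of $I_i$. In both cases, $\rho(x,y)\geq R/((k+1)\nu)$.

\textbf{Diameter:} Let $x,y\in U_i$ have the same label. Suppose that $x-y$ contains a chain $K_1\ll\dots\ll K_{t+3R}$, where $t=2^kR+1$. By (N1), some $M\in\Q$ satisfies $K_1<M\leq K_t$. Then $\delta_x(M)\geq R$ and $M\notin y$, so $f_x(M)=1$ and $f_y(M)=0$. Moreover,
\[g(M)\leq h(x)-3R<(n(x)-1)R.\]
Thus $M\in L(x)-L(y)$, a contradiction. By symmetry, $\rho(x,y)\leq(2^k+3)R$.

Taking $R=\lceil(k+1)\nu s\rceil$ completes the proof.
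\end{proof}

\begin{cor}\label{cor:groups}
Let $G$ act properly and cocompactly on the CAT(0) cube complex $\X$. If any $k$ pairwise-crossing hyperplanes have compact intersection, then $\asdim G\leq k$.
\end{cor}

\begin{proof}
There are finitely many orbits of $k$-cliques $\sigma$, so the number of hyperplanes crossing $N(\sigma)$ is uniformly bounded. Hence $\Gamma_k$ is bi-Lipschitz to $\X^{(1)}$, and thus quasi-isometric to $G$.
\end{proof}

\section{Higher contact graphs and $k$-dimensional cube complexes}\label{sec:example}

\begin{thm}\label{thm:example}
For each $k\geq2$, there is a right-angled Coxeter group with $(k+1)$-dimensional Davis complex $\X$ such that $\Gamma_k$ is quasi-isometric to $\X$ and does not quasi-isometrically embed in any CAT(0) cube complex of dimension at most $k$.
\end{thm}

The $(k+1)$-cubes of $\X$ will be surrounded by products of $k$ trees. These products are rigid enough that an embedding in a $k$-dimensional complex must, in effect, collapse one direction of each such cube, and this collapses an infinite ray.

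\subsection{The group}
A \emph{block} is a complete $k$-partite graph with three vertices in each part. Let $\Lambda_0$ be the disjoint union of five blocks $T_1,\ldots,T_5$ and two complete graphs $S_0,S_1$, each on $k+1$ vertices. For every ordered pair $(I,J)$ of disjoint independent sets in $\Lambda_0$ with $|I|,|J|\geq3$, add a new block with parts $A_1,\ldots,A_k$. Join every vertex of $I$ to every vertex of $A_1\cup\dots\cup A_{k-1}$, and every vertex of $J$ to every vertex of $A_2\cup\dots\cup A_k$. Let $\Lambda$ be the resulting finite graph, $G$ its right-angled Coxeter group, and $\X$ the Davis complex, so that $\X^{(0)}=G$.

\begin{lem}\label{lem:group}
We have $\dim\X=k+1$, and $\Gamma_k$ is bi-Lipschitz to $\X^{(1)}$.
\end{lem}

\begin{proof}
A clique of $\Lambda$ that meets the block added for $(I,J)$ lies in $I\cup J\cup A_1\cup\dots\cup A_k$. This is the union of the $k$ independent sets $J\cup A_1$, $A_2,\ldots,A_{k-1}$, $I\cup A_k$. Hence $S_0$ and $S_1$ are the only cliques of $\Lambda$ with more than $k$ vertices.

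A $k$-clique $\sigma$ of hyperplanes is labelled by a $k$-clique $\kappa$ of $\Lambda$. The 0-cubes of $N(\sigma)$ form a coset of the subgroup generated by $\kappa$ and its common neighbours. So $N(\sigma)$ is a cube of dimension at most $k+1$, and the lemma follows.
\end{proof}

\subsection{Lines}
A \emph{convex line} is a convex subcomplex isomorphic to the subdivided real line. The hyperplanes crossing it are pairwise disjoint. A \emph{coordinate line} in a product of trees is the product of a bi-infinite geodesic in one factor with a vertex in each other factor.

\begin{thm}[\cite{BBP}]\label{thm:bbp}
Let $f$ be a $(q,q)$-quasi-isometric embedding of a product of $k$ regular trees, each of finite valence at least 3, in a CAT(0) cube complex of dimension at most $k$. Then the image of each coordinate line is within Hausdorff distance $D$ of a convex line, where $D$ depends only on $k$ and $q$.
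\end{thm}

This is a special case of the theorem on directionally strongly branch-complemented flats in \cite[Section~1.2]{BBP}. Its hypotheses hold because $f$ forces the target to have dimension and asymptotic rank $k$, and because each coordinate line is a finite intersection of products of $k$ lines. The conclusion there is phrased in terms of singular geodesics. These run parallel to 1-cubes, and so lie uniformly close to convex lines.

Suppose from now on that $f:G\to\Y^{(0)}$ is a quasi-isometric embedding, where $\Y$ is a CAT(0) cube complex of dimension at most $k$, with the path metric of its 1-skeleton. Let $B_1,\ldots,B_k$ be independent sets of $\Lambda$, each of size at least 3, that are completely joined to one another. Each coset of $\langle B_1\rangle\times\dots\times\langle B_k\rangle$ spans a convex product of regular trees, which we call a \emph{standard product}. Theorem~\ref{thm:bbp} applies to all of these with a single integer $D$.

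For a coordinate line $\ell$ of a standard product, let $\W(\ell)$ be the set of hyperplanes crossing a convex line close to $f(\ell)$. These are exactly the hyperplanes of $\Y$ for which $f(\ell)$ goes arbitrarily far into both halfspaces. Hence parallel lines have the same set $\W(\ell)$.

\begin{lem}\label{lem:lines}
Let $\ell,\ell'$ be lines through $v\in G$.
\begin{enumerate}
\item If $\ell,\ell'$ are coordinate lines in different factors of a standard product, then each member of $\W(\ell)$ crosses each member of $\W(\ell')$.
\item If $\ell,\ell'$ lie in the trees $v\langle I\rangle$ and $v\langle J\rangle$, where $I,J$ are disjoint independent sets of $\Lambda_0$ of size at least 3, then $\W(\ell)\cap\W(\ell')=\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\ell_t$ be the parallel of $\ell$ through the $t$-th 0-cube of $\ell'$. Let $L_t$ and $L'$ be convex lines within $D$ of $f(\ell_t)$ and $f(\ell')$. A hyperplane $K\in\W(\ell')-\W(\ell)$ crosses no $L_t$, so it separates $L_t$ from $L_{-t}$ for large $t$. It therefore crosses every member of $\W(\ell)$. Such a $K$ exists, for otherwise all 0-cubes of $L'$ would be at the same distance from $L_0$. Since $K$ crosses no member of $\W(\ell')$, the sets $\W(\ell)$ and $\W(\ell')$ are disjoint, and (1) follows.

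(2) Let $A_1,\ldots,A_k$ be the parts of the block added for $(I,J)$. Choose a line $a_i$ through $v$ in $v\langle A_i\rangle$, and choose $K_i\in\W(a_i)$. By (1), the $K_i$ pairwise cross. Also by (1), a member of $\W(\ell)$ crosses $K_1,\ldots,K_{k-1}$, and a member of $\W(\ell')$ crosses $K_2,\ldots,K_k$. A common member would complete a $(k+1)$-clique in $\Y$.
\end{proof}

\subsection{Orienting hyperplanes}
A \emph{whisker of type $j$ at $v$} is a geodesic ray from $v$ in a tree $v\langle B\rangle$, where $B$ is a part of $T_j$. It is \emph{deep} in a halfspace of $\Y$ if the distance from its image to the complementary halfspace tends to infinity along the ray. A \emph{core edge} is a 1-cube of $\X$ labelled by a vertex of $S_0\cup S_1$.

\begin{lem}\label{lem:orient}
For each hyperplane $H$ of $\Y$ and each $v\in G$, there is a unique halfspace $H(v)$ of $H$ in which whiskers at $v$ of at least four types are deep. Moreover:
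\begin{enumerate}
\item $H(v)\cap K(v)\neq\emptyset$ for all hyperplanes $H,K$.
\item $f(v)$ lies within distance $D$ of $H(v)$.
\item If $uv$ and $vw$ are distinct core edges, then $H(u)=H(v)$ or $H(v)=H(w)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $j$, and choose lines $\ell_1,\ldots,\ell_k$ through $v$, one in each factor of $v\langle T_j\rangle$. By Lemma~\ref{lem:lines}(1) and the bound on $\dim\Y$, there exists $i$ such that $H$ crosses no member of $\W(\ell_i)$. As one travels to either end of the corresponding convex line, the number of members of $\W(\ell_i)$ separating one from $H$ tends to infinity. Thus some whisker of type $j$ at $v$ is deep in a halfspace of $H$.

There cannot be four whiskers at $v$, of distinct types, with two deep in each halfspace of $H$. Indeed, pairing whiskers from opposite halfspaces would give lines $\ell,\ell'$ as in Lemma~\ref{lem:lines}(2), with $H\in\W(\ell)\cap\W(\ell')$. Since there are five types, $H(v)$ exists and is unique.

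(1) If $H(v)\cap K(v)=\emptyset$, then each whisker deep in $H(v)$ is deep in the complement of $K(v)$. This contradicts the uniqueness of $K(v)$.

(2) Two whiskers at $v$ of different types, both deep in $H(v)$, form a coordinate line of a standard product. The corresponding convex line has both ends in $H(v)$, so it lies in $H(v)$. It passes within $D$ of $f(v)$.

(3) Suppose that $H(u)\neq H(v)\neq H(w)$. Choose four whiskers of distinct types: one at $u$ deep in $H(u)$, two at $v$ deep in $H(v)$, and one at $w$ deep in $H(w)$. The first two, joined by $uv$, form a line $\ell$. The last two, joined by $vw$, form a line $\ell'$. The two core edges have different labels, so Lemma~\ref{lem:lines}(2) applies. But $H\in\W(\ell)\cap\W(\ell')$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
By Lemma~\ref{lem:group}, it suffices to show that $f$ cannot exist. Say that $H$ \emph{cuts} the core edge $uv$ if $H(u)\neq H(v)$. In a square of core edges, $H$ cuts an even number of sides, and by Lemma~\ref{lem:orient}(3) no two of these are adjacent. So $H$ cuts either no side or exactly two opposite sides.

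Fix $v\in G$ and $i\in\{0,1\}$. Suppose that, for each $s\in S_i$, some hyperplane $H_s$ cuts the edge from $v$ to $vs$. For $s\neq s'$, the pair $(H_s(w),H_{s'}(w))$ takes all four possible values as $w$ varies over $v,vs,vs',vss'$. By Lemma~\ref{lem:orient}(1), $H_s$ and $H_{s'}$ cross. This gives a $(k+1)$-clique in $\Y$, which is impossible. Hence some edge at $v$ with label in $S_i$ is cut by no hyperplane.

Following uncut edges with labels alternately in $S_0$ and $S_1$ produces a geodesic ray $v_0,v_1,\ldots$ in $\X$, with $H(v_n)=H(v_0)$ for all $H$ and all $n$. By Lemma~\ref{lem:orient}(2), every hyperplane of $\Y$ has a halfspace within distance $D$ of both $f(v_0)$ and $f(v_n)$. So these 0-cubes cannot be separated by $2D+1$ pairwise disjoint hyperplanes, as the middle one would have no such halfspace. The hyperplanes separating them thus form at most $2D$ cliques, and $f(v_n)$ is within distance $2Dk$ of $f(v_0)$ for all $n$. This contradicts the assumption that $f$ is a quasi-isometric embedding.
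\end{proof}

\begin{thebibliography}{BHS17b}

\bibitem[BBP26]{BBP} S.~Bader, O.~Bensaid and H.~Petyt, \emph{From branching quasiflats to flats in CAT(0) cube complexes}, arXiv:2605.10248.

\bibitem[BHS17a]{BHS1} J.~Behrstock, M.~F.~Hagen and A.~Sisto, \emph{Hierarchically hyperbolic spaces I: curve complexes for cubical groups}, Geom. Topol. 21 (2017).

\bibitem[BHS17b]{BHS2} J.~Behrstock, M.~F.~Hagen and A.~Sisto, \emph{Asymptotic dimension and small-cancellation for hierarchically hyperbolic spaces and groups}, Proc. London Math. Soc. 114 (2017).

\bibitem[CS11]{CS} P.-E.~Caprace and M.~Sageev, \emph{Rank rigidity for CAT(0) cube complexes}, Geom. Funct. Anal. 21 (2011).

\bibitem[CH13]{CH} V.~Chepoi and M.~F.~Hagen, \emph{On embeddings of CAT(0) cube complexes into products of trees via colouring hyperplanes}, J. Combin. Theory Ser. B 103 (2013).

\bibitem[Gen19]{GenH} A.~Genevois, \emph{Hyperbolicities in CAT(0) cube complexes}, Enseign. Math. 65 (2019).

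\bibitem[Gen21]{GenC} A.~Genevois, \emph{Coning-off CAT(0) cube complexes}, Ann. Inst. Fourier 71 (2021).

\bibitem[Gen22]{GenT} A.~Genevois, \emph{Translation lengths in crossing and contact graphs of (quasi-)median graphs}, arXiv:2209.06441.

\bibitem[Hag14]{Hag} M.~F.~Hagen, \emph{Weak hyperbolicity of cube complexes and quasi-arboreal groups}, J. Topol. 7 (2014); arXiv:1101.5191.

\bibitem[Sag95]{Sag} M.~Sageev, \emph{Ends of group pairs and non-positively curved cube complexes}, Proc. London Math. Soc. 71 (1995).

\bibitem[Val21]{Val} M.~Valiunas, \emph{Acylindrical hyperbolicity of groups acting on quasi-median graphs and equations in graph products}, Groups Geom. Dyn. 15 (2021).

\bibitem[Wri12]{Wri} N.~Wright, \emph{Finite asymptotic dimension for CAT(0) cube complexes}, Geom. Topol. 16 (2012).

\end{thebibliography}

\end{document}
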